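\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\ff}{\mathbf f}
\newcommand{\wOm}{\widetilde\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Transfer operator eigenvalues via the Schwarz lemma]{Explicit eigenvalue estimates for transfer operators via the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bandtlow and Jenkinson proved that the eigenvalues of a transfer operator $\LL$ on the Bergman space of an arbitrary open subset of $\C^d$ satisfy $|\lambda_n(\LL)|\le A\exp(-an^{1/d})$, with explicit $a,A>0$. We give a short proof, by applying the one-variable Schwarz lemma to a determinant formed from $n$ generalised eigenfunctions. It uses neither singular values nor Weyl's inequality. The same argument, with Parseval's identity in place of the Schwarz lemma, recovers and slightly improves the original constants.
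\end{abstract}

\maketitle

\section{Introduction}

Transfer operators with holomorphic data go back to Ruelle's work \cite{Rue} on zeta functions of real analytic expanding maps. Such an operator has the form
\begin{equation}\label{defL}
(\LL f)(z)=\sum_{i\in\I}w_i(z)f(\phi_i(z))\,,
\end{equation}
where, in the dynamical setting, the $\phi_i$ are the inverse branches of the map. On suitable spaces of holomorphic functions $\LL$ is compact. Its eigenvalues $\lambda_n(\LL)$ locate the zeros of the dynamical determinant and govern rates of mixing, so it is useful to have bounds on them which can be read off from the $\phi_i$ and $w_i$.

We work in the setting of Bandtlow and Jenkinson \cite{BJ}. Let $\Omega\subset\C^d$ be any non-empty open set, and let $A^2(\Omega)$ be the Bergman space of square integrable holomorphic functions on $\Omega$. Let $\I$ be a non-empty finite or countable set. Holomorphic maps $\phi_i:\Omega\to\Omega$ and functions $w_i\in A^2(\Omega)$, $i\in\I$, form a \emph{holomorphic map-weight system} on $\Omega$ if
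\[
K:=\overline{\bigcup_{i\in\I}\phi_i(\Omega)}\ \text{ is a compact subset of }\Omega\,,\qquad
w:=\sum_{i\in\I}|w_i|\in L^2(\Omega)\,.
\]
We disregard the trivial case $w=0$. Our purpose is to give a short proof of the main result of \cite{BJ}:

\begin{mainthm}
The transfer operator $\LL:A^2(\Omega)\to A^2(\Omega)$ of a holomorphic map-weight system on a non-empty open set $\Omega\subset\C^d$ satisfies
\begin{equation}\label{main}
|\lambda_n(\LL)|\le A\exp(-an^{1/d})\quad\text{for all }n\in\N\,,
\end{equation}
with explicit constants $a,A>0$. For instance, if $\delta>0$ is such that $\Omega$ contains the open $\delta$-neighbourhood of $K$, one may take
\begin{equation}\label{constants}
a=\frac{d}{d+1}\,\frac{(d!)^{1/d}\log2}{(1+8\delta^{-1}\diam K)^{2}}\,,\qquad
A=(4/\delta)^{d}\,\|w\|_{L^2(\Omega)}\,.
\end{equation}
\end{mainthm}

This is proved as Theorem~\ref{balls} and Corollary~\ref{closedform}. In \cite[Thm.~5.13]{BJ} the constants are expressed instead through a \emph{relative cover} by circled sets. That form of the result is proved as Theorem~\ref{covers}, with constants at least as good for every such cover.

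Ruelle \cite{Rue}, relying on a remark of Grothendieck \cite{Gro}, had stated that the eigenvalues decay exponentially. Fried \cite{Fri} showed that the exponent $1/d$ in (\ref{main}) cannot be increased, and outlined a route to (\ref{main}) through the growth of the Fredholm determinant. Versions with unspecified constants appear in \cite{FR,GLZ}. Explicit constants were found by Bandtlow and Jenkinson, for Euclidean balls in \cite{BJcmp,BJetds} and for arbitrary open sets in \cite{BJ}. These three papers follow a common plan: factorise $\LL$ through a restriction operator, estimate the singular values or approximation numbers of that operator, and return to eigenvalues by Weyl's inequality. For general $\Omega$ the middle step is the long one. In \cite{BJ} the restriction operator is diagonalised for circled sets, a general restriction is split into pieces of this type, and the pieces are added using the theory of exponential classes of operators. The sharp asymptotic form of the middle step is Kolmogorov's problem on widths, whose solution rests on pluripotential theory (see \cite{BN} and the references there).

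The proof given here has none of these steps. Take generalised eigenfunctions $f_1,\dots,f_n$ for the first $n$ eigenvalues, and consider the single function
\[
F(z_1,\dots,z_n)=\det\bigl(f_k(z_l)\bigr)_{k,l=1}^n\,.
\]
On the one hand, applying $\LL$ in every variable multiplies $F$ by $\lambda_1\cdots\lambda_n$. If this product is not small, $F$ therefore cannot be much larger near $K^n$ than it is on $K^n$. On the other hand, when the $z_l$ are moved to the centres of a fixed finite family of balls covering $K$, many columns of the determinant coincide, and $F$ vanishes to order about $n^{1+1/d}$. The Schwarz lemma then forces $F$ to grow rapidly away from $K^n$. Comparing the two statements gives (\ref{main}).

Each of these observations has a history. The first is the passage to exterior powers which underlies Weyl's inequality \cite{Wey}. The second is the analytic half of Laurent's method of interpolation determinants in transcendence theory \cite{Lau} (see also \cite{Wal}, and the related method of Bombieri and Pila \cite{BP}). We have not seen them combined to bound the eigenvalues of a transfer operator. The use of finite covers and the quantity $\|\Gamma\|_d$ below are taken from \cite{BJ}, and multi-indices are counted much as in \cite{BJcmp,BJ}. No result of these papers is used in the proofs.

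After some standard preliminaries in \S\ref{prelim}, the order of vanishing of $F$ is estimated in \S\ref{dets}, and the theorem is proved in \S\ref{eigen}. Relative covers are treated in \S\ref{relcov}. In \S\ref{app} we sharpen the known bounds for balls, and the Appendix notes that the same proof gives the corrected form of Grothendieck's eigenvalue estimate.

\begin{notation}
We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The open and closed Euclidean balls in $\C^d$ are $B(z,r)$ and $\overline B(z,r)$. As in \cite{BJ}, Lebesgue measure $V$ on $\C^d$ is normalised so that $V(B(z,r))=r^{2d}$; on $(\C^d)^n$ we use the product measure. The non-zero eigenvalues $\lambda_n=\lambda_n(\LL)$ of a compact operator $\LL$ are listed by non-increasing modulus, with algebraic multiplicity, and are followed by zeros if there are only finitely many. Finally, for $\Gamma=(\Gamma_1,\dots,\Gamma_N)$ with positive entries,
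\[
\|\Gamma\|_d:=\Bigl(\sum_{j=1}^N\Gamma_j^{-d}\Bigr)^{-1/d}\,,\qquad\text{and}\qquad
\kappa:=\frac{d}{d+1}\,(d!)^{1/d}\,.
\]
\end{notation}

\section{Preliminaries}\label{prelim}

\subsection{Bergman spaces}
If $f$ is holomorphic on $B=B(z,r)$, the mean value property and the Cauchy--Schwarz inequality give
\begin{equation}\label{mean}
|f(z)|\le r^{-2d}\int_B|f|\,dV\le r^{-d}\|f\|_{L^2(B)}\,.
\end{equation}
Summing the first inequality over $f=w_i$ shows that (\ref{mean}) also holds with $w$ in place of $f$, whenever $B\subset\Omega$. In particular $w$ is finite everywhere, and bounded on compact subsets of $\Omega$.

\subsection{Transfer operators}
For $f\in A^2(\Omega)$, the series (\ref{defL}) is dominated by $w\max_K|f|$. It therefore converges absolutely at each point of $\Omega$, and also in $A^2(\Omega)$, with
\[
\|\LL f\|_{L^2(\Omega)}\le\|w\|_{L^2(\Omega)}\max_K|f|\,.
\]
By (\ref{mean}) and Montel's theorem, every bounded sequence in $A^2(\Omega)$ has a subsequence converging uniformly on $K$. Hence $\LL:A^2(\Omega)\to A^2(\Omega)$ is compact, and its eigenvalue sequence is well defined.

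\section{Determinants of holomorphic functions}\label{dets}

\begin{defn}
Given holomorphic functions $f_1,\dots,f_n$ on $\Omega$, let $\ff:\Omega\to\C^n$ be the column vector with these entries. Their \emph{determinant} is the holomorphic function
\[
F(z)=\det\bigl(\ff(z_1),\dots,\ff(z_n)\bigr)\,,\qquad z=(z_1,\dots,z_n)\in\Omega^n\,.
\]
\end{defn}

If all the $z_l$ are drawn from a fixed set of $N$ points, the Taylor series of $F$ at $z$ has no terms of low degree. The weights $\Gamma_j$ in the following statement are needed only in \S\ref{relcov}; in \S\ref{eigen} they all equal $1$.

\begin{lem}\label{vanishing}
Let $\zeta_1,\dots,\zeta_N\in\Omega$, let $\Gamma_1,\dots,\Gamma_N>0$, and let $j_1,\dots,j_n\in\{1,\dots,N\}$. If the monomial $\prod_{l=1}^n(z_l-\zeta_{j_l})^{\alpha_l}$, with $\alpha_l\in\N_0^d$, occurs in the Taylor series of $F$ at $(\zeta_{j_1},\dots,\zeta_{j_n})$, then
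\[
\sum_{l=1}^n\Bigl(|\alpha_l|+\frac{d+1}2\Bigr)\Gamma_{j_l}\ \ge\ \kappa\,\|\Gamma\|_d\,n^{1+1/d}\,.
\]
\end{lem}

\begin{proof}
The coefficient of the monomial is the determinant with columns $\partial^{\alpha_l}\ff(\zeta_{j_l})/\alpha_l!$. As it is non-zero, the $n$ pairs $(j_l,\alpha_l)$ are distinct.

Call $(|\alpha|+\frac{d+1}2)\Gamma_j$ the \emph{cost} of the pair $(j,\alpha)$. The number of $\alpha\in\N_0^d$ with $|\alpha|\le k$ is $(k+1)\cdots(k+d)/d!$, which is at most $(k+\frac{d+1}2)^d/d!$ by the arithmetic-geometric mean inequality. So for $t>0$ the number of pairs of cost at most $t$ does not exceed
\[
\sum_{j=1}^N\frac{(t/\Gamma_j)^d}{d!}=\frac{(t/\|\Gamma\|_d)^d}{d!}\,.
\]
The $l$-th cheapest of our $n$ distinct pairs therefore costs at least $(d!\,l)^{1/d}\|\Gamma\|_d$. Now sum over $l$, using $\sum_{l=1}^nl^{1/d}\ge\int_0^nx^{1/d}\,dx=\frac d{d+1}n^{1+1/d}$.
\end{proof}

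\section{Eigenvalues of transfer operators}\label{eigen}

Throughout this section and the next, $\LL$ is the transfer operator of a holomorphic map-weight system on $\Omega$.

\begin{lem}\label{identity}
Suppose $\lambda_n\ne0$, and put $\Lambda=\lambda_1\cdots\lambda_n$. There are $f_1,\dots,f_n\in A^2(\Omega)$ whose determinant $F$ is not identically zero and satisfies, for all $z\in\Omega^n$,
\begin{equation}\label{eigeneq}
\Lambda F(z)=\sum_{i_1,\dots,i_n\in\I}w_{i_1}(z_1)\cdots w_{i_n}(z_n)\,F\bigl(\phi_{i_1}(z_1),\dots,\phi_{i_n}(z_n)\bigr)\,.
\end{equation}
\end{lem}

\begin{proof}
Putting $\LL$ in triangular form on its generalised eigenspaces, we obtain an $n$-dimensional invariant subspace on which its eigenvalues are $\lambda_1,\dots,\lambda_n$. Let $f_1,\dots,f_n$ be a basis of it. By linear independence the values of $\ff$ span $\C^n$, so $F\not\equiv0$. Moreover $\LL\ff=T\ff$ for a matrix $T$ with $\det T=\Lambda$, so
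\[
\Lambda F(z)=\det\bigl(\LL\ff(z_1),\dots,\LL\ff(z_n)\bigr)\,.
\]
Expanding each column as the absolutely convergent series (\ref{defL}) gives (\ref{eigeneq}).
\end{proof}

\begin{theorem}\label{balls}
Let $\overline B(\zeta_j,\rho_j)$, $1\le j\le N$, be balls covering $K$. Let $\gamma>1$ be such that $X:=\bigcup_jB(\zeta_j,\gamma\rho_j)\subset\Omega$ and $W:=\sup_Xw<\infty$. Then
\[
|\lambda_n(\LL)|\le W\gamma^{(d+1)/2}\,\gamma^{-\kappa(n/N)^{1/d}}\quad\text{for all }n\in\N\,.
\]
\end{theorem}

\begin{proof}
We may assume $\lambda_n\ne0$. Take $F$ and $\Lambda$ from Lemma~\ref{identity}, and let $M=\max_{K^n}|F|$. Since $\Lambda F\not\equiv0$, equation (\ref{eigeneq}) shows that $M>0$, and also that
\begin{equation}\label{growth}
|\Lambda|\,\sup_{X^n}|F|\le W^nM\,.
\end{equation}
Choose $z\in K^n$ with $|F(z)|=M$, and indices $j_l$ with $z_l\in\overline B(\zeta_{j_l},\rho_{j_l})$. The function
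\[
g(u)=F\bigl(\zeta_{j_1}+u(z_1-\zeta_{j_1}),\dots,\zeta_{j_n}+u(z_n-\zeta_{j_n})\bigr)
\]
is holomorphic on the disc $|u|<\gamma$, where it is bounded by $\sup_{X^n}|F|$. By Lemma~\ref{vanishing} with all $\Gamma_j=1$, its order of vanishing $\nu$ at $0$ satisfies
\[
\nu/n\ge\kappa\,(n/N)^{1/d}-(d+1)/2\,.
\]
The Schwarz lemma, that is, the maximum principle for $g(u)/u^\nu$, gives
\[
M=|g(1)|\le\gamma^{-\nu}\sup_{X^n}|F|\,.
\]
Combining this with (\ref{growth}) and cancelling $M$, we obtain
\begin{equation}\label{product}
|\lambda_n|^n\le|\Lambda|\le W^n\gamma^{-\nu}\,,
\end{equation}
and the result follows on taking $n$-th roots.
\end{proof}

Suitable balls always exist, and the most obvious choice yields the theorem of the Introduction.

\begin{cor}\label{closedform}
The bound \textup{(\ref{main})} holds with the constants \textup{(\ref{constants})}.
\end{cor}

\begin{proof}
Let $\zeta_1,\dots,\zeta_N$ be a maximal set of points of $K$ whose mutual distances exceed $\delta/4$. The balls $\overline B(\zeta_j,\delta/4)$ cover $K$. The balls $B(\zeta_j,\delta/8)$ are disjoint and lie in $B(\zeta_1,\diam K+\delta/8)$, so $N\le(1+8\delta^{-1}\diam K)^{2d}$. Apply Theorem~\ref{balls} with $\gamma=2$. For $z\in X$ we have $B(z,\delta/2)\subset\Omega$, so $W\le(2/\delta)^d\|w\|_{L^2(\Omega)}$ by (\ref{mean}). Finally, $\gamma^{(d+1)/2}\le2^d$.
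\end{proof}

\section{Relative covers}\label{relcov}

To obtain the particular constants of \cite{BJ}, we repeat the proof of Theorem~\ref{balls} with $L^2$ norms in place of suprema.

\begin{defn}
A bounded open set $D\subset\C^d$ is \emph{balanced} with centre $\zeta\in D$ if $\zeta+u(D-\zeta)\subset D$ for all $u\in\C$ with $|u|\le1$. For $t>0$ put $D(t)=\zeta+t(D-\zeta)$. If $\wOm\subset\Omega$ is open, a \emph{relative cover} of $(\Omega,\wOm)$ consists of balanced sets $D_1,\dots,D_N$ and numbers $\gamma_1,\dots,\gamma_N>1$ such that
\[
\wOm\subset\bigcup_{j=1}^ND_j\,,\qquad D_j(\gamma_j)\subset\Omega\quad(1\le j\le N)\,.
\]
Its \emph{efficiency} is $\Gamma=(\log\gamma_1,\dots,\log\gamma_N)$.
\end{defn}

In \cite{BJ} the $D_j$ are required to be \emph{strictly circled}, meaning that $\zeta+u(D-\zeta)$ is relatively compact in $D$ whenever $|u|<1$. Such an open set is balanced: if $|u|=1$ and $z\in D$, then $\zeta+t(z-\zeta)\in D$ for some $t>1$, and we may apply the condition with $u/t$. So every relative cover in the sense of \cite{BJ} is one in our sense.

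\begin{theorem}\label{covers}
Let $\wOm$ be open with $K\subset\wOm\subset\Omega$, and let $(D_j,\gamma_j)_{1\le j\le N}$ be a relative cover of $(\Omega,\wOm)$ with efficiency $\Gamma$. Put $r_i=\dist(\phi_i(\Omega),\partial\wOm)$ and $h=\sum_{i\in\I}|w_i|\,r_i^{-d}$. Then \textup{(\ref{main})} holds with
\[
a=\kappa\,\|\Gamma\|_d\,,\qquad
A=\Bigl(\sum_{j=1}^N\gamma_j^{1-d}\Bigr)^{1/2}\|h\|_{L^2(\Omega)}\,.
\]
\end{theorem}

\begin{proof}
Note that $h\in L^2(\Omega)$, because $r_i\ge\dist(K,\partial\wOm)>0$. Assume $\lambda_n\ne0$, take $F$ and $\Lambda$ from Lemma~\ref{identity}, and write $\|\cdot\|_Y$ for the norm of $L^2(Y)$. Then $0<\|F\|_{\Omega^n}<\infty$. Since $B(\phi_i(z),r_i)\subset\wOm$ for $z\in\Omega$, we may apply (\ref{mean}) in each variable to the terms of (\ref{eigeneq}), obtaining $|\Lambda F(z)|\le h(z_1)\cdots h(z_n)\|F\|_{\wOm^n}$. Thus
\begin{equation}\label{growth2}
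|\Lambda|\,\|F\|_{\Omega^n}\le\|h\|_\Omega^n\,\|F\|_{\wOm^n}\,.
\end{equation}

Let $\zeta_j$ be the centre of $D_j$. Fix $j_1,\dots,j_n$ and put $P=D_{j_1}\times\dots\times D_{j_n}$. For $z\in P$ and $u\in\C^n$, let $u\cdot z$ be the point with components $\zeta_{j_l}+u_l(z_l-\zeta_{j_l})$. The function $u\mapsto F(u\cdot z)$ is holomorphic near the closed polydisc $\{|u_l|\le\gamma_{j_l}\}$, so on that polydisc
\[
F(u\cdot z)=\sum_{m\in\N_0^n}F_m(z)\,u^m\,,
\]
where $F_m$ is the sum of those terms of the Taylor series of $F$ at $(\zeta_{j_1},\dots,\zeta_{j_n})$ for which $|\alpha_l|=m_l$ for all $l$. If $|u_l|=t_l\in(0,\gamma_{j_l}]$, then $z\mapsto u\cdot z$ maps $P$ onto $P_t=\prod_lD_{j_l}(t_l)$, with Jacobian $\prod_lt_l^{2d}$. Changing variables, averaging over the arguments of the $u_l$, and using Parseval's identity, we find
\[
\|F\|_{P_t}^2=\sum_m\|F_m\|_P^2\prod_{l=1}^nt_l^{2(m_l+d)}\,.
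\]
By Lemma~\ref{vanishing}, whenever $F_m\not\equiv0$ we have
\[
\prod_{l=1}^n\gamma_{j_l}^{2(m_l+d)}\ge\exp(2an^{1+1/d})\prod_{l=1}^n\gamma_{j_l}^{d-1}\,.
\]
Comparing $t_l=1$ with $t_l=\gamma_{j_l}$, for which $P_t\subset\Omega^n$, therefore gives
\[
\|F\|_P^2\le\exp(-2an^{1+1/d})\,\|F\|_{\Omega^n}^2\prod_{l=1}^n\gamma_{j_l}^{1-d}\,.
\]
The sets $P$ cover $\wOm^n$, so summing over $j_1,\dots,j_n$ yields
\[
\|F\|_{\wOm^n}^2\le\exp(-2an^{1+1/d})\,\|F\|_{\Omega^n}^2\Bigl(\sum_{j=1}^N\gamma_j^{1-d}\Bigr)^n\,.
\]
Together with (\ref{growth2}), this gives $|\lambda_n|^n\le|\Lambda|\le A^n\exp(-an^{1+1/d})$.
\end{proof}

\begin{rem}
The explicit constants of \cite[Thm.~5.13]{BJ} are
\[
a_0=\frac d{d+1}\|\Gamma\|_d\,,\qquad
A_0=Ne^{-\frac{d-1}2\min_j\Gamma_j}\,\|h\|_{L^2(\Omega)}\,.
\]
In Theorem~\ref{covers} we have $a=(d!)^{1/d}a_0\ge a_0$ and $A\le A_0/\sqrt N$, so that estimate follows. The factor $(d!)^{1/d}$ can also be extracted from the proof in \cite{BJ}, and the averaging over rotations used above corresponds to \cite[Prop.~3.4]{BJ}. The singular value bounds which serve as intermediate results in \cite{BJ} are not needed here, and we have not reproved them.
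\end{rem}

\section{An application: Euclidean balls}\label{app}

\begin{cor}\label{ballcor}
Let $\LL$ be the transfer operator of a holomorphic map-weight system on $\Omega=B(0,1)$, with $K\subset\overline B(0,r)$ for some $r\in(0,1)$, and $W=\sup_\Omega w<\infty$. Then for all $n\in\N$,
\[
|\lambda_n(\LL)|\le W\,r^{-(d+1)/2}\,r^{\kappa n^{1/d}}\,.
\]
If $d=1$ then $|\lambda_1\cdots\lambda_n|\le W^nr^{n(n-1)/2}$, and so $|\lambda_n(\LL)|\le Wr^{(n-1)/2}$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{balls} with $N=1$ and $\gamma=1/r$. If $d=1$, the exponents $\alpha_l$ in Lemma~\ref{vanishing} are distinct non-negative integers, so $\nu\ge n(n-1)/2$ in (\ref{product}).
\end{proof}

\begin{rem}
The proof does not use the norm of $A^2(\Omega)$, so it applies equally to the spaces considered in \cite[Thm.~1]{BJcmp} and \cite[Thm.~3.2]{BJetds}. Corollary~\ref{ballcor} improves both results. It removes the factor $\sqrt d\,(1-r^2)^{-d/2}n^{(d-1)/(2d)}$ from the first, and the factor $n^{1/2}$ from the second. For $d=1$ the bound on the product is attained by $\LL f(z)=f(rz)$.
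\end{rem}

\section{Appendix: Grothendieck's Remarque 9}

Let $\HH(\Omega)$ be the Fr\'echet space of all holomorphic functions on $\Omega$. A linear operator $L$ on $\HH(\Omega)$ is \emph{bounded} if the image of some neighbourhood of $0$ is a bounded set. Equivalently, there is a compact $K\subset\Omega$ such that for every compact $Y\subset\Omega$ there is $W_Y>0$ with
\begin{equation}\label{bounded}
\max_Y|Lf|\le W_Y\max_K|f|\quad\text{for all }f\in\HH(\Omega)\,.
\end{equation}
The following is the corrected eigenvalue estimate of \cite[Ch.~II, \S2, No.~4, Remarque 9]{Gro}, proved in \cite[Appendix A]{BJ} by way of singular values.

\begin{theorem}
The eigenvalues of a bounded operator $L$ on $\HH(\Omega)$ satisfy \textup{(\ref{main})} for some $a,A>0$.
\end{theorem}

\begin{proof}
Let $f_1,\dots,f_n$ be a basis of an invariant subspace on which $L$ has determinant $\Lambda\ne0$, and let $F$ be their determinant. Put
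\[
G_l(z)=\det\bigl(L\ff(z_1),\dots,L\ff(z_l),\ff(z_{l+1}),\dots,\ff(z_n)\bigr)\,,
\]
so that $G_0=F$ and $G_n=\Lambda F$. Since $G_l$ is obtained from $G_{l-1}$ by applying $L$ in the variable $z_l$, using (\ref{bounded}) $n$ times gives
\[
|\Lambda|\max_{Y^n}|F|\le W_Y^n\max_{K^n}|F|
\]
for every compact $Y\subset\Omega$. In particular $\max_{K^n}|F|>0$. Choose balls as in Corollary~\ref{closedform} and take $Y=\overline X$. Then (\ref{growth}) holds with $W=W_Y$, and the rest of the proof of Theorem~\ref{balls} gives $|\Lambda|^{1/n}\le A\exp(-an^{1/d})$, with $a,A$ independent of the subspace. Hence for each $\varepsilon>0$ only finitely many eigenvalues, counted with algebraic multiplicity, have modulus at least $\varepsilon$, and (\ref{main}) follows as before.
\end{proof}

\end{document}
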